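# A Short Proof That the Z-Gromov-Wasserstein Distance Is a Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $Z$-Gromov-Wasserstein distance compares probability spaces that carry measurable kernels with values in a metric space $Z$. Bauer, Mémoli, Needham and Nishino proved that it is a metric modulo weak isomorphism, for every separable $Z$ and every $p\in[1,\infty]$. The difficult step is the existence of optimal couplings, which earlier arguments for measurable kernels obtain by approximation. We give a proof in which the kernels are never approximated. Recording their values as two extra coordinates makes the cost continuous while keeping the marginals fixed, and compactness of couplings then produces a minimizer. The theorem follows in full generality from three textbook facts.

## 1 Introduction

Many kinds of data are described by a set of nodes, a probability measure on the nodes, and a label for each pair of nodes. The label may be a distance, an edge weight, a feature vector or a curve. Bauer, Mémoli, Needham and Nishino (2025) treat these cases together by letting the labels lie in a separable metric space $(Z,d_Z)$. Extending the Gromov-Wasserstein (GW) distance of Mémoli (2011), they compare two such *$Z$-networks* $(X,\omega_X,\mu_X)$ and $(Y,\omega_Y,\mu_Y)$ by

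$$
\mathrm{GW}_p^Z(X,Y)=\frac12\inf_\pi\big\|d_Z\big(\omega_X(x,x'),\omega_Y(y,y')\big)\big\|_{L^p(\pi\otimes\pi)},
$$

where $\pi$ ranges over the couplings of $\mu_X$ and $\mu_Y$. Their main theorem says that this is a metric on networks modulo weak isomorphism.

Most of that theorem is routine once the infimum is known to be attained. The obstacle to attainment is that the kernels are only measurable, so the integrand is not a test function for weak convergence. We remove the obstacle by taking the limit in a larger space. Under $\pi\otimes\pi$, consider the joint law of the two triples

$$
(x,x',u)\quad\text{and}\quad(y,y',v),\qquad\text{where } u=\omega_X(x,x'),\quad v=\omega_Y(y,y').
$$

The cost is now the continuous function $d_Z(u,v)$. Moreover, the law of each triple is the same for all $\pi$. This gives compactness, and it also forces the two equations defining $u$ and $v$ to survive in the limit.

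### 1.1 Main Contributions and Outline

We give a new proof of the following results of Bauer et al. (2025, Theorems 26 and 29). Both hold for all $p\in[1,\infty]$ and all separable $Z$, complete or not. The kernels need not be bounded, symmetric or continuous.

- Optimal couplings exist (Theorem 3). The proof rests on Lemma 4, which formalizes the observation above.
- The distance $\mathrm{GW}_p^Z$ induces a metric on weak isomorphism classes (Theorem 6).

Beyond elementary measure theory, we use compactness of couplings, weak convergence of product measures, and the gluing lemma. The original proof uses these three facts too. The simplification is that its remaining analytic machinery, described below, is no longer needed.

Section 2 gives the definitions and states the three facts. Section 3 contains the proofs, and Section 4 discusses by-products.

### 1.2 Related Work

The closest work is Bauer et al. (2025). There, attainment is deduced from a continuity result (their Lemma 27), modeled on Santambrogio (2015, Lemma 1.8). Its proof applies Lusin's theorem to both kernels, bounds the mass of the exceptional set, and invokes the portmanteau theorem for semicontinuous functions. The argument is then applied to the complementary cost, and a domination step handles unbounded costs. The sequel by Bauer et al. (2026) quotes the attainment and metric theorems from that paper.

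For bounded real kernels, Chowdhury and Mémoli (2019), following Sturm (2023), approximate the kernels in $L^p$ by continuous functions and express the distortion as a uniform limit of continuous functionals. This route could be adapted to general $Z$ by embedding $Z$ in a Banach space. It would require the embedding, a density theorem for vector-valued $L^p$ spaces, and the uniform estimate, in addition to the three facts used here. Related attainment results for real graphons appear in Janson (2013, Theorem 6.16) and Borgs et al. (2015, Lemma A.1).

Replacing a function by a measure on its graph is an old device. It underlies Young measures and the $TL^p$ spaces of García Trillos and Slepčev (2016). The principle that a fixed marginal compensates for a lack of continuity is familiar from stable convergence; see Jacod and Mémin (1981) and Beiglböck and Lacker (2018, Section 2). Our contribution is to apply these ideas on the spaces of *pairs* of nodes, where the lifting is compatible with the product form $\pi\otimes\pi$. The passage from finite exponents to $p=\infty$, and the deduction of the metric axioms from attainment, follow the standard arguments of Mémoli (2011), Chowdhury and Mémoli (2019) and Bauer et al. (2025). We write them out in full.

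## 2 Z-Gromov-Wasserstein Distances

### 2.1 Background

All maps and measures are Borel. We write $f_*\mu$ for a pushforward, and $\mathcal C(\mu,\nu)$ for the set of probability measures with marginals $\mu$ and $\nu$. The notation $\mu_n\to\mu$ means weak convergence, that is, convergence of the integrals of bounded continuous functions. Weak limits on a Polish space are unique, and pushforward by a continuous map preserves weak convergence.

We use the following facts about probability measures on Polish spaces.

- **(F1) Compactness of couplings.** Every sequence in $\mathcal C(\mu,\nu)$ has a subsequence converging weakly to an element of $\mathcal C(\mu,\nu)$. This is the usual consequence of Prokhorov's theorem (Villani, 2009, Lemma 4.4 and the proof of Theorem 4.1).
- **(F2) Products.** If $\pi_n\to\pi$, then $\pi_n\otimes\pi_n\to\pi\otimes\pi$ (Billingsley, 1999, Theorem 2.8).
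- **(F3) Gluing.** If $\pi_{12}\in\mathcal C(\mu_1,\mu_2)$ and $\pi_{23}\in\mathcal C(\mu_2,\mu_3)$, then some probability measure on the threefold product has $(1,2)$-marginal $\pi_{12}$ and $(2,3)$-marginal $\pi_{23}$ (Villani, 2003, Lemma 7.6).

### 2.2 Networks and Their Distortion

Fix a separable metric space $(Z,d_Z)$, a point $z_0\in Z$, and an exponent $p\in[1,\infty]$. By separability, $d_Z(f,g)$ is measurable whenever $f$ and $g$ are measurable maps into $Z$.

**Definition 1 ($Z$-Network).** A **$(Z,p)$-network** $X=(X,\omega_X,\mu_X)$ consists of a Polish space $X$, a probability measure $\mu_X$ on it, and a map $\omega_X:X\times X\to Z$ with $d_Z(\omega_X,z_0)\in L^p(\mu_X\otimes\mu_X)$.

**Definition 2 ($Z$-GW Distance).** Let $X$ and $Y$ be $(Z,p)$-networks. The **distortion** of $\pi\in\mathcal C(\mu_X,\mu_Y)$ is

$$
\mathrm{dis}_p^Z(\pi)=\big\|d_Z\big(\omega_X(x,x'),\omega_Y(y,y')\big)\big\|_{L^p(\pi\otimes\pi)},
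$$

where the norm is taken in the variable $((x,y),(x',y'))\in(X\times Y)^2$. We set

$$
\mathrm{GW}_p^Z(X,Y)=\frac12\inf_{\pi\in\mathcal C(\mu_X,\mu_Y)}\mathrm{dis}_p^Z(\pi).
$$

Under $\pi\otimes\pi$, the pairs $(x,x')$ and $(y,y')$ have laws $\mu_X\otimes\mu_X$ and $\mu_Y\otimes\mu_Y$. The triangle inequality through $z_0$ therefore shows that every distortion is finite. Since $\mu_X\otimes\mu_Y$ is a coupling, $\mathrm{GW}_p^Z(X,Y)$ is finite.

## 3 Metric Properties of the Z-Gromov-Wasserstein Distance

### 3.1 Existence of Optimal Couplings

**Theorem 3.** *For any $(Z,p)$-networks $X$ and $Y$, there is a coupling $\pi\in\mathcal C(\mu_X,\mu_Y)$ with $\mathrm{dis}_p^Z(\pi)=2\,\mathrm{GW}_p^Z(X,Y)$.*

Viewing the kernels as maps into the completion of $Z$ changes no distortion. In this subsection we may therefore assume that $Z$ is complete. Then

$$
E=(X\times X\times Z)\times(Y\times Y\times Z)
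$$

is Polish, and we write its points as $(x,x',u;\,y,y',v)$. Define $T:(X\times Y)^2\to E$ by

$$
T\big((x,y),(x',y')\big)=\big(x,x',\omega_X(x,x');\ y,y',\omega_Y(y,y')\big).
$$

The **lift** of a coupling $\pi$ is $\widehat\pi=T_*(\pi\otimes\pi)$. By change of variables,

$$
\mathrm{dis}_p^Z(\pi)=\|d_Z(u,v)\|_{L^p(\widehat\pi)}. \tag{1}
$$

The marginals of $\widehat\pi$ on the two factors of $E$ are

$$
\lambda_X=(\mathrm{id},\omega_X)_*(\mu_X\otimes\mu_X)
\qquad\text{and}\qquad
\lambda_Y=(\mathrm{id},\omega_Y)_*(\mu_Y\otimes\mu_Y).
$$

These do not depend on $\pi$, so all lifts belong to the single set $\mathcal C(\lambda_X,\lambda_Y)$. It remains to see that a limit of lifts is a lift.

**Lemma 4.** *Every sequence $(\pi_n)$ in $\mathcal C(\mu_X,\mu_Y)$ has a subsequence along which $\pi_n\to\pi$ and $\widehat\pi_n\to\widehat\pi$, for some $\pi\in\mathcal C(\mu_X,\mu_Y)$.*

*Proof.* By (F1), we may pass to a subsequence along which $\pi_n\to\pi\in\mathcal C(\mu_X,\mu_Y)$ and $\widehat\pi_n\to\sigma\in\mathcal C(\lambda_X,\lambda_Y)$. The projection $P:E\to(X\times Y)^2$ that forgets $u$ and $v$ is continuous, and $P\circ T=\mathrm{id}$. Hence, by (F2),

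$$
P_*\sigma=\lim_n P_*\widehat\pi_n=\lim_n\pi_n\otimes\pi_n=\pi\otimes\pi .
$$

The Borel sets $\{u=\omega_X(x,x')\}$ and $\{v=\omega_Y(y,y')\}$ have full measure for $\lambda_X$ and $\lambda_Y$, respectively. These are the marginals of $\sigma$, so $T\circ P=\mathrm{id}$ holds $\sigma$-almost everywhere. Thus $\sigma=T_*P_*\sigma=T_*(\pi\otimes\pi)=\widehat\pi$. ∎

*Proof of Theorem 3.* Choose couplings with $\mathrm{dis}_p^Z(\pi_n)\to2\,\mathrm{GW}_p^Z(X,Y)$. By Lemma 4, we may assume that $\widehat\pi_n\to\widehat\pi$ for some coupling $\pi$. The function $c_k=\min\{d_Z(u,v),k\}$ is bounded and continuous on $E$ for each $k\in\mathbb N$. For every finite $q\in[1,p]$, weak convergence and (1) therefore give

$$
\|c_k\|_{L^q(\widehat\pi)}=\lim_n\|c_k\|_{L^q(\widehat\pi_n)}\le\lim_n\mathrm{dis}_p^Z(\pi_n)=2\,\mathrm{GW}_p^Z(X,Y).
$$

Let $k\to\infty$, using monotone convergence. Then take $q=p$ if $p$ is finite, and let $q\to\infty$ otherwise. By (1), we obtain $\mathrm{dis}_p^Z(\pi)\le2\,\mathrm{GW}_p^Z(X,Y)$, so $\pi$ is optimal. ∎

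### 3.2 The Metric Theorem

We return to an arbitrary separable $Z$. For a map $\phi:W\to X$, write $\phi^*\omega_X(w,w')=\omega_X(\phi(w),\phi(w'))$.

**Definition 5 (Weak Isomorphism).** Two $(Z,p)$-networks $X$ and $Y$ are **weakly isomorphic**, written $X\sim Y$, if there are a $(Z,p)$-network $W$ and measure-preserving maps $\phi_X:W\to X$ and $\phi_Y:W\to Y$ such that

$$
\phi_X^*\omega_X=\omega_W=\phi_Y^*\omega_Y\qquad(\mu_W\otimes\mu_W)\text{-almost everywhere.}
$$

**Theorem 6.** *Let $Z$ be a separable metric space and let $p\in[1,\infty]$. Then $\mathrm{GW}_p^Z$ is a pseudometric on $(Z,p)$-networks, and $\mathrm{GW}_p^Z(X,Y)=0$ if and only if $X\sim Y$. Consequently, $\sim$ is an equivalence relation and $\mathrm{GW}_p^Z$ induces a metric on its classes.*

*Proof.* If $f$ and $g$ are measure-preserving maps from a probability space $(W,m)$ to $X$ and $Y$, then $(f,g)_*m$ is a coupling. By change of variables,

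$$
\mathrm{dis}_p^Z\big((f,g)_*m\big)=\|d_Z(f^*\omega_X,g^*\omega_Y)\|_{L^p(m\otimes m)}. \tag{2}
$$

*Zero distance.* If $X\sim Y$, then (2), applied to $\phi_X$ and $\phi_Y$, gives a coupling of zero distortion. In particular, $\mathrm{GW}_p^Z(X,X)=0$.

Conversely, suppose that $\mathrm{GW}_p^Z(X,Y)=0$. Theorem 3 provides a coupling $\pi$ of zero distortion. Let $\phi_X$ and $\phi_Y$ be the coordinate projections of $X\times Y$, and put $W=(X\times Y,\phi_X^*\omega_X,\pi)$. Both projections preserve measure, so in particular $W$ is a $(Z,p)$-network. By (2), $\phi_X^*\omega_X=\phi_Y^*\omega_Y$ holds $(\pi\otimes\pi)$-almost everywhere. Hence $X\sim Y$.

*Symmetry.* Exchanging the two coordinates is a distortion-preserving bijection from $\mathcal C(\mu_X,\mu_Y)$ to $\mathcal C(\mu_Y,\mu_X)$.

*Triangle inequality.* Let $(X_i,\omega_i,\mu_i)$, $i=1,2,3$, be $(Z,p)$-networks. Use (F3) to glue any $\pi_{12}\in\mathcal C(\mu_1,\mu_2)$ and $\pi_{23}\in\mathcal C(\mu_2,\mu_3)$ into a measure $m$ on $X_1\times X_2\times X_3$. Let $\eta_i$ be the pullback of $\omega_i$ by the $i$th projection. With all norms taken in $L^p(m\otimes m)$, equation (2) and Minkowski's inequality give

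$$
\begin{aligned}
2\,\mathrm{GW}_p^Z(X_1,X_3)&\le\|d_Z(\eta_1,\eta_3)\|\\
&\le\|d_Z(\eta_1,\eta_2)\|+\|d_Z(\eta_2,\eta_3)\|
=\mathrm{dis}_p^Z(\pi_{12})+\mathrm{dis}_p^Z(\pi_{23}).
\end{aligned}
$$

Taking infima over $\pi_{12}$ and $\pi_{23}$ proves the triangle inequality.

Thus $\mathrm{GW}_p^Z$ is a finite pseudometric whose zero-distance relation is $\sim$, and the last assertion follows. ∎

## 4 Discussion

The proof uses little about the distortion beyond formula (1). We close with two by-products, neither of which is needed above.

*Continuity of the distortion.* Bauer et al. (2025) also show that $\mathrm{dis}_p^Z$ is weakly continuous on $\mathcal C(\mu_X,\mu_Y)$ for $p<\infty$. Lemma 4 recovers this. If $\pi_n\to\pi$, every subsequence of $(\widehat\pi_n)$ has a further subsequence converging to $\widehat\pi$, so $\widehat\pi_n\to\widehat\pi$. Each functional $\pi\mapsto\|c_k\|_{L^p(\widehat\pi)}$ is therefore continuous. Moreover,

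$$
0\le d_Z(u,v)-c_k\le\big(d_Z(u,z_0)-k/2\big)_++\big(d_Z(v,z_0)-k/2\big)_+ .
$$

The $L^p(\widehat\pi)$ norms of the two terms on the right do not depend on $\pi$, and they tend to zero as $k\to\infty$. Hence these functionals converge uniformly to $\mathrm{dis}_p^Z$.

*Other losses and higher-order kernels.* If $Z$ is Polish, the proof of Theorem 3 applies with $d_Z$ replaced by any lower semicontinuous loss $L:Z\times Z\to[0,\infty]$. One takes the $c_k$ to be nonnegative bounded continuous functions increasing to $L$. Likewise, Theorems 3 and 6 hold for kernels $X^r\to Z$ of any finite order $r$, with the same proofs after replacing each twofold product measure by the $r$-fold one.

## References

M. Bauer, F. Mémoli, T. Needham, and M. Nishino. The Z-Gromov-Wasserstein distance. *Journal of Machine Learning Research*, 26, 2025. arXiv:2408.08233.

M. Bauer, F. Mémoli, T. Needham, and M. Nishino. Metric geometry of Lebesgue, Wasserstein, and Gromov-Wasserstein spaces: Submetries, curvature, and geodesics. arXiv:2608.11680, 2026.

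M. Beiglböck and D. Lacker. Denseness of adapted processes among causal couplings. arXiv:1805.03185, 2018.

P. Billingsley. *Convergence of Probability Measures*. Wiley, second edition, 1999.

C. Borgs, J. T. Chayes, H. Cohn, and S. Ganguly. Consistent nonparametric estimation for heavy-tailed sparse graphs. arXiv:1508.06675, 2015.

S. Chowdhury and F. Mémoli. The Gromov-Wasserstein distance between networks and stable network invariants. *Information and Inference*, 8(4):757–787, 2019.

N. García Trillos and D. Slepčev. Continuum limit of total variation on point clouds. *Archive for Rational Mechanics and Analysis*, 220:193–241, 2016.

J. Jacod and J. Mémin. Sur un type de convergence intermédiaire entre la convergence en loi et la convergence en probabilité. In *Séminaire de Probabilités XV*, Lecture Notes in Mathematics 850. Springer, 1981.

S. Janson. *Graphons, Cut Norm and Distance, Couplings and Rearrangements*. New York Journal of Mathematics Monographs 4, 2013.

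F. Mémoli. Gromov-Wasserstein distances and the metric approach to object matching. *Foundations of Computational Mathematics*, 11:417–487, 2011.

F. Santambrogio. *Optimal Transport for Applied Mathematicians*. Birkhäuser, 2015.

K.-T. Sturm. *The Space of Spaces: Curvature Bounds and Gradient Flows on the Space of Metric Measure Spaces*. Memoirs of the American Mathematical Society 290, 2023.

C. Villani. *Topics in Optimal Transportation*. American Mathematical Society, 2003.

C. Villani. *Optimal Transport: Old and New*. Springer, 2009.
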